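# Regression Discontinuity without Continuity in School Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal comparisons at admission cutoffs assume that mean potential outcomes are continuous in the test score. Strategic applicants can undo this assumption. We show that a finite school choice market does not need it. When the $N$ students are independent draws from an arbitrary population, deferred acceptance behaves as if a capacity of $q$ seats had been perturbed at random by an amount of order $\sqrt q$. This yields confidence intervals for the effect of admission on marginal students that are valid in finite samples for every distribution of reports, scores and bounded outcomes. For a large selective school, under either of two conditions that do not involve outcomes, the intervals shrink at rate $1/\log N$. No estimator does better, even if continuity is imposed. Polynomial rates follow from bounding the variation of mean outcomes, with jumps allowed anywhere, or from pooling across schools. By contrast, local linear regression with conventional bandwidths can be inconsistent in equilibrium.

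*Keywords:* School choice, regression discontinuity, strategic reporting, finite-sample inference

*JEL codes:* C14, C21, D47

## 1. Introduction

Much of the evidence on the returns to selective schools and college programs comes from comparing applicants on either side of a cutoff in a centralized match (Pop-Eleches and Urquiola, 2013; Hastings, Neilson and Zimmerman, 2013; Kirkeboen, Leuven and Mogstad, 2016). Abdulkadiroğlu, Angrist, Narita and Pathak (2022) give a general theory of these regression discontinuity (RD) designs, and Chen (2021) characterizes the treatment effects they identify. The theory holds the cutoff at its large-market limit. It assumes, as in Hahn, Todd and van der Klaauw (2001), that mean potential outcomes are continuous there.

Applicants have good reasons to violate this assumption. When applying is costly or lists are capped, students just above an anticipated cutoff apply differently from students just below it. Bertanha, Luflade and Mourifié (2026) document such behavior in Chile and point out that it can confound designs that condition on reported preferences. Chen (2021) names this as a limitation of his analysis and suggests that errors in forecasting the cutoff might restore continuity.

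At a fixed cutoff $c$ on a score $V$, some such assumption is unavoidable. A population with $Y(0)=Y(1)=\mathbf 1(V>c)$ and a population with $Y(0)=0$, $Y(1)=1$ generate the same data, although every treatment effect is zero in the first and one in the second. Continuity alone is not enough for uniformly valid inference either (Kamat, 2018; Bertanha and Moreira, 2020).

A school, however, fixes its capacity and not its cutoff. The realized cutoff depends on how many strong applicants happen to turn up, and the population cannot place a jump at a point it cannot predict. This paper shows that this randomness alone supports causal inference, with no restriction on how reports, scores and outcomes are related.

Our first contribution is an inequality for deferred acceptance (Theorem 3.3). Any event concerning the marginal students is at most twice as likely at the actual capacity as it would be if the capacity were drawn uniformly from a range of $J$ seats on either side. It suffices that about $2J^2$ students sit undisturbed at the school and as many sit outside the system, which the analyst can check. The inequality holds for any priorities and any number of schools. It does not require cutoffs to converge.

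Our second contribution is to determine what can be learned from this randomization. We give a confidence interval with finite-sample coverage for every population (Theorem 4.1) and conditions under which its length is of order $1/\log N$ (Theorem 4.3). We then prove that this rate is optimal, even among continuous populations (Theorem 4.4). Thus uniformly consistent estimation is possible without continuity, and continuity does not improve the rate. We also show that the estimator matters: in a simple Bayes–Nash equilibrium, continuity holds for every $N$, yet local linear regression converges to $1/2$ when the true effect is zero (Proposition 3.1).

Our third contribution concerns faster rates. With a common test score and mean outcomes of bounded variation, the rate is $N^{-1/6}$, even if there is a jump exactly at the anticipated cutoff (Proposition 4.5). Averaging over $K$ schools can give the rate $K^{-1/2}$ with no restriction on outcomes beyond boundedness (Theorem 4.6 and Corollary 4.7).

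These results have two main limits. Students must not observe one another's draws before acting. And our estimands are effects on the realized marginal students with reports held fixed. They do not replace the effects conditional on true preferences that Bertanha, Luflade and Mourifié (2026) bound.

The paper is closest to Chen (2021), who allows for random cutoffs in estimation but maintains smoothness and uses bandwidths much larger than $N^{-1/2}$. Recent work on these markets also maintains continuity (Bertanha, Henry, Luflade, Mourifié and Razavi, 2026), and manipulation of the score is usually handled by bounds (Gerard, Rokkanen and Rothe, 2020). Design-based approaches to RD assume noise in the score (Lee, 2008; Eckles, Ignatiadis, Wager and Wu, 2020), local random assignment (Cattaneo, Frandsen and Titiunik, 2015), or a randomly placed threshold (Ganong and Jäger, 2018; Imai, Nishida and Okamoto, 2026). We derive the randomization from the capacity constraint. The special role of the marginal applicant appears in de Chaisemartin and Behaghel (2020) and Fort, Ichino, Rettore and Zanella (2022).

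We borrow two further ideas. Harmonic weights detect jumps at a logarithmic rate in Fourier analysis (Lukács, 1920). A randomly placed window makes arbitrary bounded sequences predictable, also at logarithmic rates (Drucker, 2013; Qiao and Valiant, 2019).

Section 2 describes the market and the estimand. Section 3 presents the example and the inequality. Section 4 turns to estimation and inference, and Section 5 concludes. Proofs are in the appendices.

## 2. School choice mechanisms and estimands

There are $N$ students and schools $0,1,\dots,M$. School $0$ is an outside option of unlimited size, and its students are called *unassigned*. The other schools have capacities $q=(q_1,\dots,q_M)$.

Student $i$ has a type $Z_i$. It consists of a reported strict ranking $\succ_i$ of the schools, priority scores $V_{i1},\dots,V_{iM}$, potential outcomes $Y_i(0),\dots,Y_i(M)$, and any covariates. Scores may combine priority groups, tests and lottery numbers. The analyst observes rankings, scores, covariates, the assignment $D_i$, and $Y_i=Y_i(D_i)$.

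**Assumption 2.1.** The types are i.i.d. draws from a distribution $P$. Outcomes lie in $[0,1]$, and the distribution of each score has no atoms.

We maintain this assumption throughout. The condition on scores holds whenever ties are broken by a continuous lottery.

The distribution $P$ may depend on $N$ and $q$ in any way. Suppose students have i.i.d. private characteristics and use a common strategy to choose their reports, their effort, or even their exact scores. Then Assumption 2.1 holds whether or not the strategy is an equilibrium. Public information, such as last year's cutoffs, is handled by conditioning on it. The assumption does exclude systems that show students their exact ranks or provisional cutoffs before they report.

### 2.1. Assignment mechanism

A student is *in line* at school $t$ if she ranks $t$ above her assignment. A matching is *stable* if nobody is in line at school $0$ and every school with a line is full of students who outscore everyone in its line. Let $\mu_i(x)$ be the assignment of $i$ under student-proposing deferred acceptance with capacities $x$, so that $D_i=\mu_i(q)$. We use two classical facts.

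- $\mu(x)$ is the stable matching that all students weakly prefer to every other (Gale and Shapley, 1962).
- Adding seats makes every student weakly better off (Roth and Sotomayor, 1990, Theorem 2.25). We call this *monotonicity*.

Let $r_t(x)$ be the highest-scoring student in line at $t$. We say she is *first in line*. Let $c_t(x)$ be her score, or $-\infty$ if there is no line. Stability gives $\mu_i(x)=d(Z_i,c(x))$, where $d(z,c)$ is the favorite school of type $z$ among $0$ and the schools $t$ with $V_t>c_t$.

When all schools use a *common score*, the mechanism is serial dictatorship: students choose among the remaining seats in order of their scores.

We write $e_s$ for the $s$th unit vector. All capacity vectors that appear in a statement are assumed to be nonnegative.

### 2.2. Entrants and the effect of admission

Fix a school $s$. Let $\mu_i[m]$ be the assignment of $i$ when $s$ has $m$ seats and everything else is as observed. The analyst can compute it by rerunning the match.

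**Definition 2.2.** Fix an integer $H\ge1$. Student $i$ *enters at seat $k$* if $\mu_i[k-1]\ne s$ and $\mu_i[m]=s$ for $k\le m<k+H$. The *entrant* $i_k$ is the student with the highest score at $s$ among those who enter at seat $k$. Let $B_k=1$ if an entrant exists and $B_k=0$ otherwise.

The seat number plays the role of the running variable, and $q_s$ plays the role of the cutoff. Entrants at seats $q_s-H+1,\dots,q_s$ are admitted to $s$. By monotonicity, entrants at seats $q_s+1,\dots,q_s+H$ are in line there.

Given positive weights $a_1,\dots,a_H$, our estimand is
$$
\tau=\frac1{S_0}\sum_{j=1}^H a_jB_{q_s+j}\bigl\{Y_{i_{q_s+j}}(s)-Y_{i_{q_s+j}}\bigr\},\qquad S_0=\sum_{j=1}^Ha_jB_{q_s+j},\tag{2.1}
$$
with $\tau=0$ if $S_0=0$. It is a convex average of the effects of admission on the students who would fill the next $H$ seats. Like the lottery estimand in Chen (2021), it depends on the realized market.

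**Remark 2.3 (Pairs of schools).** One may further require an entrant at seat $k$ to have given covariates, or to be assigned to a given school $s_0$ at capacities $k-H,\dots,k-1$. In the second case $\tau$ averages $Y_i(s)-Y_i(s_0)$. Theorem 4.1 covers these variants without change.

## 3. Identification from capacity constraints

### 3.1. An extended example

We first show that forecast errors due to market noise do not rescue the usual estimator.

Let $N$ be even, and let there be one school with $N/2$ seats. Each student privately observes a uniform score $V\in[0,1]$, an independent fair coin $b\in\{0,1\}$, and an application cost. The cost is zero if $b=0$. If $b=1$, it is uniform on $[0,1]$ and independent of the score. Admission is worth $1$. Outcomes are $Y(0)=Y(1)=b$, so the school has no effect on anyone.

**Proposition 3.1.** *This game has a symmetric Bayes–Nash equilibrium in which mean potential outcomes, given the application decision and the score, are smooth in the score for every $N$. Consider the local linear RD estimator on applicants, centered at the realized cutoff, with a uniform kernel and bandwidth $h$. If $h\to0$ and $h\sqrt N\to\infty$, it converges in probability to $1/2$.*

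In equilibrium, students can locate the cutoff to within about $N^{-1/2}$. The composition of applicants changes across a band of that width, and any conventional bandwidth sees the change as a jump. This does not contradict the limit theorem in Chen (2021), which holds $P$ fixed as $N$ grows. Here $P$ responds to the size of the market.

The example also suggests the remedy. Inside the band, students cannot tell where the cutoff will fall. We now make this precise without modeling their behavior.

### 3.2. Capacity is as good as randomly assigned

**Definition 3.2.** A *window* is a finite nonempty set $W\subset\mathbb Z^M$. Given a *base* capacity vector $x$, a student is *idle at $t$* if, at every capacity vector $x+w$ with $w\in W$, she is assigned to $t$ and is not first in line anywhere. Let $n_t$ count the students idle at $t$. Students who are not idle are *active*. The *record* $R(x)$ is the unordered list of the active students' types, each with her assignments indexed by $w\in W$.

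The record determines the cutoffs at every offset $w$, and it contains everyone who changes school within the window. It does not list the base $x$. Let $\underline n=\min(n_s,n_0)$, computed at base $q$. This number is observed.

**Theorem 3.3.** *For every $P$, every window, every measurable $f\ge0$ and every integer $j\ge1$,*
$$
\mathbb E\Bigl[\Bigl(1-\frac{j^2}{\underline n+1}\Bigr)_+f(R(q))\Bigr]\le\frac{\mathbb Ef(R(q-je_s))+\mathbb Ef(R(q+je_s))}2.\tag{3.1}
$$
*Consequently, for every integer $J\ge1$,*
$$
\mathbb E\bigl[f(R(q))\,\mathbf 1(\underline n\ge2J^2)\bigr]\le\frac2{2J+1}\sum_{j=-J}^J\mathbb Ef(R(q+je_s)).\tag{3.2}
$$

The right side of (3.2) describes an experiment in which the capacity is drawn uniformly after students have acted, with $P$ held fixed. Any error bound that holds in that experiment therefore holds in the actual market, at the cost of a factor of two.

The proof rests on an exchange. We can replace a student idle at $s$ with one idle at $0$, and remove a seat, without changing the record. The likelihood ratio of this exchange involves the unknown population shares of the two groups. Exchanges in opposite directions involve reciprocal ratios of these shares, so the shares cancel in a geometric mean.

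The condition on $\underline n$ is mild for large schools. Suppose the window is a box. By monotonicity, a student who never changes school in the box and is first in line somewhere in it is first in line at its top corner. Hence
$$
\text{at most } M \text{ students who never change school in the box fail to be idle.}\tag{3.3}
$$

As a first application, Theorem 3.3 justifies placebo cutoffs. Consider the sharp null that each student has the same outcome at every school. Under this null, a statistic $\varphi(m)$ that is a fixed function of the observables in the record can be evaluated at any capacity $m$ of school $s$. Define
$$
\operatorname{rank}(m)=\#\{m':|m'-m|\le2J,\ \varphi(m')\ge\varphi(m)\}.
$$

**Corollary 3.4.** *Compute $\underline n$ for the window enlarged by $2J$ seats at $s$ in each direction. Under the sharp null, $\Pr\{\operatorname{rank}(q_s)\le\alpha J,\ \underline n\ge2J^2\}\le\alpha$ for every $P$ and every $\alpha\in(0,1)$.*

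## 4. Estimation and inference

### 4.1. One school

We compare weighted mean outcomes of entrants on the two sides of the capacity. Let $S_1=\sum_{j=1}^Ha_jB_{q_s+1-j}$ and
$$
\hat\tau=\bar Y_1-\bar Y_0,\qquad \bar Y_1=\frac1{S_1}\sum_{j=1}^Ha_jB_{q_s+1-j}Y_{i_{q_s+1-j}},\qquad \bar Y_0=\frac1{S_0}\sum_{j=1}^Ha_jB_{q_s+j}Y_{i_{q_s+j}}.
$$
An empty mean is set to $1/2$. In this subsection the window is $\{ke_s:|k|\le2H\}$.

**Theorem 4.1.** *Let $a_j=1/(2j-1)$ and $q_s\ge3H$. For every $P$,*
$$
\mathbb E\bigl[S_0^2(\hat\tau-\tau)^2\,\mathbf 1(\underline n\ge2H^2)\bigr]\le4\pi^2 .
$$
*Hence the following interval covers $\tau$ with probability at least $1-\alpha$: report $\hat\tau\pm2\pi/(S_0\sqrt\alpha)$ if $\underline n\ge2H^2$ and $S_0>0$, and report $[-1,1]$ otherwise.*

With these weights, the error is a discrete Hilbert transform of the entrants' outcomes, evaluated at the capacity. The transform of a bounded sequence can be large at a few points, but its mean square is bounded. Theorem 3.3 says that the capacity is unlikely to be one of those points. Meanwhile the total weight $S_0$ grows like $\log H$.

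The next result gives conditions under which the interval shrinks. It concerns sequences of markets in which $P$, $q$ and $M$ may all vary with $N$.

**Assumption 4.2 (Large selective school).** For a fixed $\eta>0$, we have $q_s\ge\eta N$ and $M\le\eta N/2$. With probability tending to one, if $s$ receives $\lfloor\sqrt N\rfloor$ extra seats, it still has a line and at least $\eta N$ students are unassigned.

**Theorem 4.3.** *Suppose Assumption 4.2 holds together with one of the following:*

*(a) all schools use a common score;*

*(b) conditional on her score at $s$, a student lists only $s$ with probability at least $\eta$.*

*Take $H=\lfloor N^{1/3}\rfloor$. With probability tending to one, the interval in Theorem 4.1 has length at most $C(\eta,\alpha)/\log N$. In particular, $\hat\tau-\tau=O_P(1/\log N)$.*

Under (b), priorities are arbitrary. Neither condition restricts outcomes or requires any density to exist. If both fail, the interval remains valid, and its length can be computed before outcomes are seen.

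We have not optimized the constant, and at realistic sample sizes this interval is too wide to use. The slow rate, however, is a feature of the problem. It cannot be improved by changing the estimator, by changing the weights in the estimand, or by assuming continuity.

**Theorem 4.4.** *Let $M=1$, $N\ge10$ and $1\le q_1<N$. Let $\mathcal P$ be the populations in which everyone applies, scores are uniform on $[0,1]$, and both potential outcomes are continuous functions of the score with values in $[0,1]$. Let $\tau_w=\sum_iw_i\{Y_i(1)-Y_i(0)\}$, where the $w_i$ are any convex weights determined by the scores. Then every estimator $\tilde\tau$ satisfies*
$$
\sup_{P\in\mathcal P}\Pr\Bigl(|\tilde\tau-\tau_w|\ge\frac1{160\log N}\Bigr)\ge\frac14 .
$$

With $q_1=\lfloor N/2\rfloor$, these markets satisfy the hypotheses of Theorem 4.3. The minimax rate is therefore $1/\log N$, with or without continuity.

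The hard populations in Theorem 4.4 oscillate at every scale. A response to an anticipated cutoff is more plausibly a single jump or a steep rise, and then the rate is polynomial. With a common score $V$, define
$$
g(v,O)=\mathbb E[Y(s)\mid V=v,\ s\text{ is the student's favorite school in the set }O].
$$

**Proposition 4.5.** *Suppose Assumption 4.2 holds, $M$ is fixed, and all schools use a common score. Suppose each $g(\cdot,O)$ has a $[0,1]$-valued version whose total variation is at most a constant $\bar v$. With $H=\lfloor N^{1/3}\rfloor$ and $a_j=1/H$, we have $\hat\tau-\tau=O_P(N^{-1/6})$.*

This covers the example of Section 3.1, where $g$ is monotone. It also allows a jump exactly at the large-market cutoff, which would leave the effect unidentified in the continuum model.

### 4.2. Pooling across schools

Applications often pool many cutoffs. All of these cutoffs come from the same match, and a seat added at one school can set off a long chain of moves through the others. It turns out that only chains running in both directions matter for the variance.

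Let $\mathcal K$ be a set of $K$ schools. Let $i_s(x)$ be the entrant, with $H=1$, when one seat is added at $s$ starting from capacities $x$. Write $\tilde Y_i=Y_i-1/2$, and define
$$
\hat\tau_{\mathcal K}=\frac1K\sum_{s\in\mathcal K}\bigl\{\tilde Y_{i_s(q-e_s)}-\tilde Y_{i_s(q)}\bigr\},\qquad
\tau_{\mathcal K}=\frac1K\sum_{s\in\mathcal K}\bigl\{Y_{i_s(q)}(s)-Y_{i_s(q)}\bigr\}.
$$
Terms that refer to a missing entrant are zero. The estimand is the average gain to the student who would fill one more seat.

Fix an integer $J\ge2$. Let $n_t^*$ be the idle counts at base $q$ for the window in which every capacity in $\mathcal K$ varies by up to $J$ seats in each direction. Put
$$
\chi=\frac1{K^2}\sum_{s\ne t}\Pr\bigl\{i_s(q+e_t)\ne i_s(q)\text{ and }i_t(q+e_s)\ne i_t(q)\bigr\},
$$
$$
\varepsilon=\frac1K\sum_{s}\Pr\bigl\{n_s^*<5J^2\text{ or }n_0^*<4J^2+KJ\bigr\},
$$
where the sums run over $\mathcal K$. Both are expectations of quantities that can be computed from the match without outcome data.

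**Theorem 4.6.** *There is an absolute constant $C$ such that, for every $P$,*
$$
\mathbb E(\hat\tau_{\mathcal K}-\tau_{\mathcal K})^2\le C\Bigl(\frac1K+\frac1{J^2}+\chi+\varepsilon\Bigr).
$$

The term $\chi$ is the share of pairs of schools that disturb each other. With a common score it vanishes, however long the chains are.

**Corollary 4.7.** *With a common score, $\chi=0$. Suppose in addition that $q_s\ge\underline q\ge\max(2M,K^{3/2})$ for all $s\in\mathcal K$. Suppose also that the following holds with probability at least $1-1/K$: when every school in $\mathcal K$ receives $\lfloor\sqrt K\rfloor$ extra seats, all of them still have lines and at least $\underline q$ students are unassigned. Then $\mathbb E(\hat\tau_{\mathcal K}-\tau_{\mathcal K})^2\le C/K$.*

This is the mean squared error one would obtain from $K$ randomized pairs.

## 5. Conclusion

Large-market approximations treat an admission cutoff as a fixed threshold, and so they need continuity to compare students across it. A finite market supplies its own randomization, over a range of about $\sqrt{q_s}$ seats. Comparisons within that range are robust to any independent behavior by students. They yield valid placebo tests, uniformly consistent estimates at the optimal logarithmic rate, and polynomial rates under bounded variation or pooling. Comparisons over a much wider range can be inconsistent in equilibrium.

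We have not obtained a limit distribution for the pooled estimator, and we have not treated systems that disclose ranks before students report. Both are natural next steps.

## Appendix A. Identification: Proofs

Scores at each school are almost surely distinct, and we work on this event.

### A.1. Two facts about deferred acceptance

The first lemma is a form of the known characterization by rotations or improvement cycles (Irving and Leather, 1986; Erdil and Ergin, 2008).

**Lemma A.1.** *Let $\mu$ be stable, and let $r_t$ be first in line at $t$ under $\mu$. Then $\mu$ is student-optimal if and only if the map $t\mapsto\mu_{r_t}$, defined on schools with a line, has no cycle.*

*Proof.* Given a cycle, move $r_t$ to $t$ for each $t$ on it. These students are distinct, because they sit at distinct schools. Enrollments are unchanged, lines only shrink, and $r_t$ outscores everyone left in line at $t$. The new matching is stable and better for these students, so $\mu$ is not optimal.

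Conversely, let $\nu\ne\mu$ be the student-optimal matching. Let $I=\{i:\nu_i\ne\mu_i\}$ and $U=\{\nu_i:i\in I\}$. Each $t\in U$ has a line under $\mu$, so it is full under $\mu$ and loses at least as many students as it gains. The schools in $U$ gain $|I|$ students in total, so $\mu_i\in U$ for every $i\in I$.

For $t\in U$ we must have $r_t\in I$. Otherwise she would be in line at $t$ under $\nu$ while outscoring a student who moved there. Thus the map sends $U$ into itself and has a cycle. ∎

**Lemma A.2.** *Each of the following operations leaves unchanged the other students' assignments and the identity of the first in line at every school:*

*(i) removing a student who is not first in line anywhere, together with her seat;*

*(ii) adding a student of type $z$, together with a seat at $d(z,c)$, where $c$ is the cutoff vector.*

*In (ii), the new student is assigned to $d(z,c)$ and is not first in line anywhere. Seats at school $0$ are ignored.*

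*Proof.* In (i), restrict the matching to the remaining students. In (ii), extend it by placing the new student at $t=d(z,c)$. She outscores everyone in line at $t$, and her score is below $c_u$ at each school $u$ that she prefers. In both cases the resulting matching is stable, with the same students first in line and the same map. Apply Lemma A.1. ∎

### A.2. The exchange identity

Fix a window. Write $\mathbf n=(n_0,\dots,n_M)$, and let $\mathbb E_x$ denote expectation when $(R,\mathbf n)$ is computed at base $x$. Let $A_t(R)$ be the set of types $z$ with $d(z,c)=t$ for the cutoff vector $c$ at every offset. Put $\theta_t=P(A_t(R))$. With $(n)_j=n(n-1)\cdots(n-j+1)$, define
$$
L_j^+=\Bigl(\frac{\theta_s}{\theta_0}\Bigr)^j\frac{(n_0)_j}{(n_s+j)_j},\qquad
L_j^-=\Bigl(\frac{\theta_0}{\theta_s}\Bigr)^j\frac{(n_s)_j}{(n_0+j)_j}.
$$
Each is set to zero if its denominator vanishes.

**Lemma A.3.** *For $t\in\{0,s\}$, we have $\theta_t>0$ almost surely on $\{n_t\ge1\}$. For measurable $g\ge0$,*
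$$
\mathbb E_x\bigl[L_j^+\,g(R,\mathbf n+je_s-je_0)\bigr]=\mathbb E_{x+je_s}\bigl[g(R,\mathbf n)\mathbf 1(n_s\ge j,\theta_0>0)\bigr],\tag{A.1}
$$
$$
\mathbb E_{x+je_s}\bigl[L_j^-\,g(R,\mathbf n-je_s+je_0)\bigr]=\mathbb E_x\bigl[g(R,\mathbf n)\mathbf 1(n_0\ge j,\theta_s>0)\bigr].\tag{A.2}
$$
*In particular, $\mathbb E L_j^\pm\le1$ at every base.*

*Proof.* If $j>N$, all terms vanish. Otherwise we use a counting argument in the style of the Mecke formula. Let $(R',\mathbf n')$ describe the market of students $j+1,\dots,N$ at base $x$.

Apply Lemma A.2 at every offset, one student at a time. It shows that students $1,\dots,j$ are all idle at $s$ in the full market at base $x+je_s$ if and only if their types all lie in $A_s(R')$. In that case $R=R'$ and $\mathbf n=\mathbf n'+je_s$. The same holds for school $0$, with the full market at base $x$.

There are $(n_t)_j$ ordered $j$-tuples of students idle at $t$. By exchangeability and independence, for $h\ge0$,
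$$
\mathbb E_{x+je_s}[(n_s)_j\,h(R,\mathbf n-je_s)]=(N)_j\,\mathbb E[\theta_s(R')^jh(R',\mathbf n')],
$$
$$
\mathbb E_x[(n_0)_j\,h(R,\mathbf n-je_0)]=(N)_j\,\mathbb E[\theta_0(R')^jh(R',\mathbf n')].
$$
Taking $j=1$ and $h=\mathbf 1(\theta_t=0)$ gives the first claim. Now multiply $h$ by $\theta_0^j$ in the first identity and by $\theta_s^j$ in the second. The right sides agree, so
$$
\mathbb E_{x+je_s}[\theta_0^j(n_s)_j\,h(R,\mathbf n-je_s)]=\mathbb E_x[\theta_s^j(n_0)_j\,h(R,\mathbf n-je_0)].
$$
The choice $h(R,\mathbf n)=\mathbf 1(\theta_0>0)\,g(R,\mathbf n+je_s)/\{\theta_0^j(n_s+j)_j\}$ gives (A.1). The symmetric choice gives (A.2).

Finally, take $g=1$. If lowering the base by $je_s$ would make a capacity negative, then $n_s<j$ always and $L_j^-=0$. ∎

### A.3. Proofs of Theorem 3.3 and Corollary 3.4

*Proof of Theorem 3.3.* Lemma A.3 gives $\mathbb E_q[L_j^\pm f(R)]\le\mathbb Ef(R(q\pm je_s))$. On $\{\underline n\ge j\}$, both $\theta_s$ and $\theta_0$ are almost surely positive, and
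$$
\frac{L_j^++L_j^-}2\ge\sqrt{L_j^+L_j^-}=\Bigl\{\frac{(n_s)_j}{(n_s+j)_j}\cdot\frac{(n_0)_j}{(n_0+j)_j}\Bigr\}^{1/2}\ge1-\frac{j^2}{\underline n+1}.
$$
The last step uses
$$
\frac{(n)_j}{(n+j)_j}=\prod_{l=0}^{j-1}\Bigl(1-\frac j{n+j-l}\Bigr)\ge1-\frac{j^2}{n+1}.
$$
If $\underline n<j$, the factor on the left of (3.1) is zero. This proves (3.1). On $\{\underline n\ge2J^2\}$ that factor is at least $1/2$ for all $j\le J$. Averaging over $j=-J,\dots,J$ gives (3.2). ∎

*Proof of Corollary 3.4.* The counting step follows Chikina, Frieze and Pegden (2017). Among the capacities $m$ with $|m-q_s|\le J$ and $\operatorname{rank}(m)\le\alpha J$, take one with the smallest $\varphi(m)$. All of them count toward its rank, so there are at most $\alpha J$ of them. The rank is a function of the record for the enlarged window. Hence (3.2) bounds the probability by $2\alpha J/(2J+1)\le\alpha$. ∎

### A.4. Proof of Proposition 3.1

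Let $\Psi(\lambda)=\Pr\{\mathrm{Bin}(N-1,\lambda)<N/2\}$. Let $F$ solve
$$
F'(v)=-\tfrac12\{1+\Psi(F(v))\},\qquad F(1)=0 .
$$
Suppose each student applies when her cost is at most $\Psi(F(V))$. Then a given rival applies with a score above $v$ with probability $F(v)$. The chance of admission at score $v$ is therefore $\Psi(F(v))$, and the strategy is a best response.

Among applicants with score $v$, mean potential outcomes equal $\Psi(F(v))/\{1+\Psi(F(v))\}$, which is smooth in $v$. Among non-applicants they equal $1$.

Hoeffding's inequality gives $\int_0^1|\Psi(\lambda)-\mathbf 1(\lambda<1/2)|\,d\lambda=O(N^{-1/2})$. The point $v^*$ with $F(v^*)=1/2$ satisfies
$$
1-v^*=\int_0^{1/2}\frac{2\,d\lambda}{1+\Psi(\lambda)}=\frac12+O(N^{-1/2}).
$$
Since $|F'|\ge1/2$, it follows that $\int_0^1|\Psi(F(v))-\mathbf 1(v>1/2)|\,dv=O(N^{-1/2})$. The number of applicants above $v$ is $\mathrm{Bin}(N,F(v))$, so the realized cutoff is $1/2+O_P(N^{-1/2})$.

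Compare this with an idealized sample in which students with $b=1$ apply exactly when $V>1/2$, and the cutoff is $1/2$. There, applicants have mean outcome $1/2$ on the right and $0$ on the left, with constant positive densities on each side. So the estimator converges to $1/2$.

The two samples differ in $O_P(\sqrt N)=o_P(Nh)$ observations, and their cutoffs differ by $o_P(h)$. The moments that define the estimator are averages of bounded terms, normalized by $Nh$, with scores rescaled by $h$. Each therefore differs between the two samples by $o_P(1)$. ∎

## Appendix B. Estimation and Inference: Proofs

For a sequence $u$, write
$$
(Tu)(m)=\sum_{j=1}^Ha_j(u_{m+1-j}-u_{m+j}).
$$
Let $y_k=B_kY_{i_k}(s)$. Entrants change school, so they are active. Hence $(Ty)(m)$ and $(TB)(m)$ are functions of the record at capacity $m$, and these functions do not depend on $m$.

### B.1. Proof of Theorem 4.1

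We first check a form of Hilbert's inequality: $T$ has norm at most $\pi$ on $\ell^2(\mathbb Z)$. Its Fourier multiplier has modulus $2|G(\omega/2)|$, where
$$
G(x)=\sum_{j=1}^H\frac{\sin((2j-1)x)}{2j-1},\qquad G'(x)=\frac{\sin(2Hx)}{2\sin x}.
$$
By symmetry it suffices to consider $x\in[0,\pi/2]$. On successive intervals of length $\pi/(2H)$, the derivative alternates in sign and decreases in magnitude. So $0\le G(x)\le G(\pi/(2H))\le\pi/2$, where the last step uses $\sin t\le t$.

The admitted entrants reveal $Y(s)$, so $\sum_ja_j(y-\bar Y_1B)_{q_s+1-j}=0$. The observed outcomes of the entrants in line cancel from $\hat\tau-\tau$. Therefore
$$
S_0(\hat\tau-\tau)=T(y-\bar Y_1B)(q_s)=(1-\bar Y_1)\,(Ty)(q_s)-\bar Y_1\,T(B-y)(q_s).
$$
Since $\bar Y_1\in[0,1]$, the square of this is at most $f(q_s)$, where $f(m)=(Ty)(m)^2+T(B-y)(m)^2$.

The values $f(m)$ with $|m-q_s|\le H$ involve only $4H$ seats, and $y_k^2+(B_k-y_k)^2\le1$. Hence, for every realization of the market,
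$$
\sum_{|m-q_s|\le H}f(m)\le4H\pi^2 .
$$
Applying (3.2) with $J=H$ gives the bound $8H\pi^2/(2H+1)\le4\pi^2$. Coverage follows from Markov's inequality. ∎

### B.2. Proof of Theorem 4.3

Take $N$ large and work on the event in Assumption 4.2. By monotonicity and (3.3), school $s$ has a line throughout the window and $n_0\ge\eta N/2\ge2H^2$. It remains to show that $n_s\ge2H^2$ and that $S_0$ is at least a constant multiple of $\log N$.

*Case (a).* The entrant at seat $k$ is the $k$th student to choose $s$ when $s$ has unlimited capacity, and she stays at $s$ at all larger capacities. So $B_k=1$ for $k\le q_s+H$, which gives $S_0\ge\frac12\log(2H+1)$. Also $n_s\ge q_s-2H-M$ by (3.3).

*Case (b).* Call a student *loyal* if she lists only $s$. Order all students by their score at $s$, and let $\ell_0=\lceil24\eta^{-1}\log N\rceil$. By a Chernoff bound, a given run of $\ell\ge\ell_0$ consecutive students contains fewer than $\eta\ell/2$ loyal students with probability at most $e^{-\eta\ell/8}\le N^{-3}$. With probability at least $1-1/N$, no run does. We work on this event.

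The top $q_s-2H$ students clear the cutoff of $s$ throughout the window. The loyal ones among them are idle at $s$. Thus $n_s\ge\eta(q_s-2H)/2\ge2H^2$.

Write $c[m]$ for the cutoff of $s$ at capacity $m$. We need two observations.

First, $c[k]<c[k-1]$ within the window. Otherwise the student first in line at capacity $k-1$ is still in line at capacity $k$, so $k$ admitted students outscore her. One of them was not at $s$ at capacity $k-1$. By monotonicity that student was in line there, a contradiction.

Second, a loyal student who enters at seat $k$ is first in line at capacity $k-1$. Suppose not. Then Lemma A.2(i) allows us to remove her at either capacity, and both removals give the same market. So everyone else has the same assignment at capacities $k-1$ and $k$. The student first in line at capacity $k-1$ is then still in line at capacity $k$ and outscores her, which contradicts stability.

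By the first observation, the scores in $(c[q_s+\ell],c[q_s]]$ form a run of at least $\ell$ students. By the second, its loyal members enter at distinct seats among $q_s+1,\dots,q_s+\ell$. Hence $\sum_{j\le\ell}B_{q_s+j}\ge\eta\ell/2$ for $\ell_0\le\ell\le H$. Summation by parts gives
$$
S_0\ge\sum_{\ell=\ell_0}^{H-1}\frac2{4\ell^2-1}\cdot\frac{\eta\ell}2\ge\frac\eta4\log\frac H{\ell_0}.
$$
In both cases the conclusions follow from Theorem 4.1. ∎

### B.3. Proof of Theorem 4.4

Let $L=\lceil2\log_2N\rceil$. Attach independent standard normal variables $\xi_I$ to the half-open dyadic intervals $I\subset[0,1)$ of lengths $2^{-1},\dots,2^{-L}$. Put
$$
\psi(v)=L^{-1/2}\sum_{I\ni v}\xi_I ,
$$
so that $\psi(v)$ is standard normal for each $v$. Let $\phi(x)$ be $1/2+x/6$ truncated to $[0,1]$, and let $\delta=1/(2L)$. Consider two priors over populations:

- *Null:* $Y(0)=Y(1)=\phi(\psi(V))$.
- *Alternative:* $Y(0)=\phi(\psi(V))$ and $Y(1)=\phi(\psi(V)+\delta)$.

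The gap between the lowest admitted score and the highest rejected score has a $\mathrm{Beta}(1,N)$ law. With probability at least $1-1/N$, it is at least $2^{-L}$ and so contains a point $c$ of the grid $2^{-L}\mathbb Z$. Condition on such scores.

The interval $[c,1)$ is a disjoint union of at most $L$ of our dyadic intervals. Adding $\delta\sqrt L$ to the corresponding $\xi_I$ turns the null data into the alternative data. This shifts a standard normal vector by a vector of length at most $\delta L=1/2$. By Pinsker's inequality, the two laws of the data are within total variation distance $1/4+1/N$.

Under the null, $\tau_w=0$. Under the alternative, every individual effect is nonnegative, and it equals $\delta/6$ when $|\psi(V_i)|\le2$. The weights are independent of $\psi$, and $\Pr(|\psi(v)|>2)<0.05$. By Markov's inequality, $\tau_w\ge\delta/12$ with probability at least $0.9$.

Consider the test that rejects when $\tilde\tau\ge\delta/24$. The probabilities of $|\tilde\tau-\tau_w|\ge\delta/24$ under the two priors must sum to at least
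$$
1-\tfrac14-\tfrac1N-0.1\ge0.55 .
$$

To obtain continuous populations, interpolate $\psi$ linearly on neighborhoods of the grid points with total length $1/(100N)$. This changes each probability by at most $0.01$. Some $P\in\mathcal P$ therefore has error probability above $1/4$. Finally, $\delta/24=1/(48L)\ge1/(160\log N)$ for $N\ge10$. ∎

### B.4. Proof of Proposition 4.5

Let $J=\lfloor\sqrt{\eta N}/4\rfloor$. As in case (a) of Section B.2, with probability tending to one we have $\underline n\ge2J^2$ and $B_k=1$ for all $k\le q_s+H$. On that event, $\hat\tau-\tau=(Ty)(q_s)$.

Condition on all scores and on the assignments made when $s$ has unlimited capacity. These determine the entrants and the set of schools open at each student's turn. Given the scores, the conditioning event is an intersection of events about individual students, each naming her favorite school in that set. So students remain independent.

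Thus $y_k=g_k+\epsilon_k$, where $g_k=g(V_{i_k},O_k)$ and $O_k$ is the set open to $i_k$. The $\epsilon_k$ are independent and centered, with variance at most $1/4$. We put $g_k=\epsilon_k=0$ when there is no entrant.

The sets $O_k$ decrease in $k$ and take at most $M$ values, so $\sum_k|g_{k+1}-g_k|\le M(\bar v+1)$. Each increment affects $(Tg)(m)$ for at most $2H$ values of $m$. Hence $\sum_m|(Tg)(m)|\le2HM(\bar v+1)$. Also $\mathbb E|(T\epsilon)(m)|\le(2H)^{-1/2}$. By (3.2),
$$
\mathbb E\bigl[|(Ty)(q_s)|\,\mathbf 1(\underline n\ge2J^2)\bigr]\le\sqrt{2/H}+\frac{2HM(\bar v+1)}J=O(N^{-1/6}).\qquad∎
$$

### B.5. Proof of Theorem 4.6

Let $u_s(x)=Y_{i_s(x)}(s)-1/2$, or $0$ if there is no entrant. Then
$$
K(\hat\tau_{\mathcal K}-\tau_{\mathcal K})=\sum_{s\in\mathcal K}X_s,\qquad X_s=u_s(q-e_s)-u_s(q).
$$
We approximate $X_s$ by a term whose covariances can be computed by summation by parts, as for a Skorokhod integral. Norms are in $L^2$, and $C$ denotes absolute constants.

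*Step 1: the likelihood ratio is close to one.* Fix any window and base. Let $\rho=\rho_s$ denote $L_1^+$ for school $s$, and let $E=\{\min(n_s,n_0)\ge4J^2\}$.

On $E$, each ratio $L_J^\pm/\rho^{\pm J}$ is a product of $2J$ factors, each at least $1-1/(4J)$. So each ratio is at least $1/2$. Lemma A.3 then gives $\mathbb E[(\rho^J+\rho^{-J})\mathbf 1_E]\le4$. Since $\sinh(at)\ge a\sinh t$ for $a\ge1$ and $t\ge0$,
$$
(\rho-1)^2\le(\rho-\rho^{-1})^2\le\frac4{J^2}(\rho^{J/2}-\rho^{-J/2})^2\le\frac4{J^2}(\rho^J+\rho^{-J}).
$$
Therefore
$$
\|(\rho_s-1)\mathbf 1_E\|\le4/J.\tag{B.1}
$$

*Step 2: a randomly placed window.* Independently of the market, draw independent $\zeta_s$ for $s\in\mathcal K$, with probabilities $\lambda(k)\propto k^2(J+1-k)^2$ on $\{1,\dots,J\}$. Set $\lambda(0)=0$. Let $(R,\mathbf n)$ refer to the window $\{0,\dots,J+1\}^{\mathcal K}$ at base $q-\zeta$. The actual capacities sit at offset $\zeta$. Define
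$$
\sigma_s(R,\mathbf n,\zeta)=(R,\ \mathbf n+e_s-e_0,\ \zeta-e_s),\qquad \Lambda_s=\rho_s\beta_s,\qquad\beta_s=\frac{\lambda(\zeta_s-1)}{\lambda(\zeta_s)}.
$$
Applying (A.1) with $j=1$ for each value of $\zeta$ and summing gives
$$
\mathbb E[\Lambda_s\,(g\circ\sigma_s)]=\mathbb E[g\,\mathbf 1(n_s\ge1,\ \theta_0>0,\ \zeta_s<J)].\tag{B.2}
$$

Let $G_s$ be the indicator that $n_s+\zeta_s\ge4J^2+J$ and $n_0-\sum_t\zeta_t\ge4J^2$. It is invariant under every $\sigma_t$, and $G_s=1$ implies $E$. The random box of capacities lies inside the box that defines $n^*$, so $n_t\ge n_t^*$ for every $t$. Hence $\sum_s\Pr(G_s=0)\le K\varepsilon$.

Write $\delta_sv=\Lambda_s(v\circ\sigma_s)-v$ and $\Delta_sg=g\circ\sigma_s^{-1}-g$. Suppose $v$ is bounded and vanishes unless $G_s=1$ and $\zeta_s<J$. Applying (B.2) to $v\cdot(g\circ\sigma_s^{-1})$ gives
$$
\mathbb E[(\delta_sv)\,g]=\mathbb E[v\,\Delta_sg].\tag{B.3}
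$$
In the uses below, all terms are integrable, because $\mathbb E\Lambda_t\le1$ and $\Lambda_tG_t\in L^2$ by (B.1).

Take $v_s=G_s\mathbf 1(\zeta_s<J)\,u_s(q)$. We regard it as a function of $(R,\mathbf n,\zeta)$ by reading $u_s$ from the record at offset $\zeta$. For $t\ne s$,
$$
v_s\circ\sigma_s=G_s\,u_s(q-e_s),\qquad\Delta_tv_s=G_s\mathbf 1(\zeta_s<J)\{u_s(q+e_t)-u_s(q)\}.
$$
All offsets needed here lie in the window.

*Step 3: approximation.* We have
$$
|X_s-\delta_sv_s|\le\tfrac12G_s|\Lambda_s-1|+(1-G_s)+\tfrac12\mathbf 1(\zeta_s=J).
$$
When $\zeta_s=k$,
$$
\sqrt{\beta_s}-1=\frac{2k-J-2}{k(J+1-k)}.
$$
So $\beta_s\le4$ and $|\beta_s-1|\le3J/\{k(J+1-k)\}$. The normalizing constant of $\lambda$ is of order $J^5$. It follows that $\|\beta_s-1\|\le C/J$ and $\Pr(\zeta_s=J)\le C/J^3$.

Write $\Lambda_s-1=(\rho_s-1)\beta_s+(\beta_s-1)$ and apply (B.1) conditionally on $\zeta$. This gives
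$$
\|X_s-\delta_sv_s\|\le C/J+\Pr(G_s=0)^{1/2}.\tag{B.4}
$$
In particular, $\|\delta_sv_s\|\le C$.

*Step 4: covariances.* Let $s\ne t$. The maps $\sigma_s$ and $\sigma_t$ commute, and $\Lambda_t\circ\sigma_s^{-1}=\Lambda_t(1+1/n_0)$ when $n_0\ge1$. Hence, on $\{G_s=1\}$,
$$
\Delta_s\delta_tv_t=\delta_t\Delta_sv_t+n_0^{-1}\Lambda_t\,(v_t\circ\sigma_t\circ\sigma_s^{-1}).
$$
Apply (B.3) first to $v_s$ and then to $\Delta_sv_t$. The result is
$$
\mathbb E[(\delta_sv_s)(\delta_tv_t)]=\mathbb E[(\Delta_tv_s)(\Delta_sv_t)]+\mathbb E\bigl[n_0^{-1}\Lambda_t\,v_s\,(v_t\circ\sigma_t\circ\sigma_s^{-1})\bigr].
$$
The first integrand is at most one in absolute value, and it vanishes outside the event that defines $\chi$. The second expectation is at most $1/(16J^2)$ in absolute value. Thus
$$
\Bigl\|\sum_s\delta_sv_s\Bigr\|^2\le CK+K^2\chi+K^2/J^2 .
$$
By (B.4) and Jensen's inequality, $\sum_s\|X_s-\delta_sv_s\|\le K(C/J+\sqrt\varepsilon)$. The triangle inequality completes the proof. ∎

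### B.6. Proof of Corollary 4.7

With a common score, $i_s(x)=r_s(x)$. An extra seat at a school with no line changes nothing. An extra seat at a school $t$ with a line moves $r_t$ to $t$ and does not affect the students ahead of her.

If both $s$ and $t$ have lines, label them so that either $r_s$ is ahead of $r_t$, or $r_s=r_t$ and she prefers $s$. The extra seat at $t$ then leaves $r_s$ first in line at $s$. So $\chi=0$.

Next, one extra seat removes at most one student from any school. To see this, run the two serial dictatorships side by side. Their remaining seats differ by a single spare seat. The spare moves only when a student takes it at a school that is already closed in the smaller market. It then moves to the school that she takes in the smaller market, which was still open. So it never revisits a school.

Take $J=\lfloor\sqrt K/10\rfloor$. If $J<2$, the claim is trivial, because the error is at most one. Otherwise, the two extreme corners of the box differ by $2KJ$ seats. On the stated event, (3.3) gives
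$$
n_s^*\ge q_s-J-2KJ-M\ge\underline q/5\ge5J^2,\qquad n_0^*\ge\underline q-M\ge4J^2+KJ .
$$
Hence $\varepsilon\le1/K$, and Theorem 4.6 gives the result. ∎
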